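\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}

\title{The Optimal Inputs and the Dispersion of a Finite-State Channel Can Be Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finite-state channel with positive rational transition probabilities whose capacity has a closed form but is achieved by no computable stationary input. No Markov or hidden Markov input achieves it, and no algorithm approximates the block distributions of an optimal input to within total variation distance $1/3$. For the same channel we prove a second-order coding theorem in which the dispersion is an uncomputable number. The error of the normal approximation is therefore $o(\sqrt n)$, yet it obeys no computable bound of order $o(\sqrt n)$. The channel can be taken either memoryless with a mixing finite-type input constraint, or with memory and no input constraint.
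\end{abstract}

\section{Introduction}

For a discrete memoryless channel, the capacity and the inputs that achieve it come from one finite-dimensional concave program, which the Blahut-Arimoto algorithm solves~\cite{Ar,Bl}. The same inputs determine the dispersion, which governs how fast the best codes approach capacity~\cite{St,Ha,PPV}. For a finite-state channel, such as an inter-symbol interference channel or a noisy channel with a run-length constraint, the optimization runs over all stationary processes. The capacity of an indecomposable channel can still be computed to any accuracy~\cite{Ga}, but little is known about the inputs that achieve it.

The usual approach is to optimize over Markov inputs, whose best rates tend to the capacity as the order grows~\cite{CS}. Algorithms for a fixed order were given in~\cite{Ka,VKAL,Han}. Wu, Han, Anantharam and Marcus~\cite{WHAM} gave a deterministic one that converges exponentially under strong concavity. They also record the common belief that no finite order need reach the capacity, a question taken up again in~\cite{HMW}. Marcus, Petersen and Williams~\cite{MPW} had found a noiseless channel of this kind, but they showed that the capacity of a noiseless channel is always achieved by a \emph{hidden} Markov input. This leaves a basic question. Does a well-behaved finite-state channel always have an optimal input with a finite description of some kind, so that an algorithm could find it?

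The known uncomputability results do not answer this question. Those of~\cite{EP,BSP1} concern the value of the capacity, over classes that include channels which do not forget their initial state. Those of~\cite{BSP2,LBK} show that an optimal input of a memoryless channel cannot be computed as a function of its real transition probabilities. The obstacle there is a discontinuity, and each single memoryless channel with rational entries does have a computable optimal input.

In this paper, we first show that the answer is no. We construct one channel, with rational parameters and an explicit capacity, for which every stationary optimal input is singular with respect to every computable process (Theorem~\ref{main1}). In particular, no finite-state source of any size is optimal, even with arbitrary real parameters. Inputs produced by an algorithm can have rates that approach the capacity, but they approach the set of optimal inputs at no computable speed.

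We then show that this has an operational consequence. The largest code of length $n$ and error probability $\varepsilon<1/2$ for our channel satisfies
$$
\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),
$$
where $\Phi$ is the standard normal distribution function, and $V$ is an uncomputable real number (Theorem~\ref{main2}). The remainder is $O(\log n)$ for memoryless channels~\cite{St,PPV} and for the Gilbert-Elliott channel~\cite{PPV2}. Here it cannot be replaced by $O(\log n)$, by $O(n^{0.49})$, or by any computable function that is $o(\sqrt n)$.

The channel shows the receiver one of several functions of the input letter, chosen at random. An input is optimal only if all these views look uniform, and this forces a hidden bit of the input to be constant on the classes of an undecidable word problem. The word problem is obtained as in Post~\cite{Po}, with one letter rewritten at a time as in Kuroda~\cite{Ku}. Deriving uncomputable solutions from inseparable sets is a classical idea, used for matchings in~\cite{MR} and for tilings in~\cite{My}. The new step is to enforce the required equations by maximizing mutual information in one dimension. Our channel is artificial and has large alphabets, and we make no claim about particular channels such as the run-length limited binary symmetric channel.

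Section~\ref{model} fixes the model. Section~\ref{first} constructs the channel and analyzes its optimal inputs. Section~\ref{second} treats the dispersion and then removes the input constraint. All logarithms are natural.

\section{Channel Model and Problem Formulation}\label{model}

Let $\X$ and $\Y$ be finite alphabets. Until Section~\ref{unconstrained}, we consider channels of the following form.
\begin{enumerate}
\item[(2.$a$)] A set of pairs in $\X^2$ is forbidden, and the zero-one matrix of the remaining pairs is primitive. Only \emph{allowed} words, which contain no forbidden pair, may be transmitted.
\item[(2.$b$)] The channel is memoryless, with rational transition probabilities $W(y|x)>0$.
\end{enumerate}
This is the one-state case of the model in~\cite{WHAM}, without the requirement that the input be Markov.

An \emph{input} is a stationary process $X$ whose words are almost surely allowed. We write $Y$ for its output and $I(X;Y)$ for the mutual information rate. The capacity is $C=\sup_X I(X;Y)$, and an input that attains it is \emph{optimal}. An input is \emph{hidden Markov with $K$ states} if it is a function of a stationary Markov chain with $K$ states. Every Markov input of finite order is hidden Markov.

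A real number is \emph{computable} if an algorithm approximates it to any requested accuracy. A probability measure on $\X^{\mathbb N}$, stationary or not, is \emph{computable} if one algorithm does this for the probability of any given cylinder. The law of a process generated by a Turing machine with fair coin flips is computable.

A \emph{code} of length $n$ and size $M$ consists of $M$ allowed words and a deterministic decoder. Let $M^*(n,\varepsilon)$ be the largest size of a code with average error probability at most $\varepsilon$. It is at most $|\Y|^n/(1-\varepsilon)$, so for rational $\varepsilon$ it can be computed by exhaustive search.

Let $U$ be the uniform distribution on $\Y$, and put
$$
D(x)=D\big(W(\cdot|x)\,\|\,U\big),\qquad v(x)=\operatorname{Var}_{Y\sim W(\cdot|x)}\big[\log W(Y|x)\big].
$$
If $H(Y)$ denotes the entropy rate, then
\begin{equation}\label{rate}
I(X;Y)=\E D(X_1)-\big(\log|\Y|-H(Y)\big).
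\end{equation}
The term in parentheses is non-negative, and vanishes exactly when $Y$ is i.i.d.\ uniform. We call the channel \emph{saturated} if some input satisfies
\begin{equation}\label{sat}
D(X_1)=\max_x D(x)\ \text{ almost surely},\qquad Y \text{ is i.i.d.\ uniform}.
\end{equation}
By (\ref{rate}), a saturated channel has $C=\max_xD(x)$, and its optimal inputs are exactly those satisfying (\ref{sat}). Also, since $H(Y)=\inf_nH(Y_1^n)/n$, the rate $I(X;Y)$ is upper semicontinuous on the weakly compact set of inputs.

\section{The First Result: Optimal Inputs}\label{first}

The construction needs a word problem in a special form. A \emph{rule} over an alphabet $\Delta$ is an unordered pair of two-letter words that differ in exactly one position. Given a set of rules and a blank letter $\Box\in\Delta$, let $\sim$ be the equivalence relation on $\Delta^*$ generated by $u\sim u\Box$ and by $\alpha w\beta\sim\alpha w'\beta$ for each rule $\{w,w'\}$.

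\begin{lem}\label{words}
There are a finite alphabet $\Delta$, letters $\Box,\mathsf a,\mathsf r\in\Delta$ and a set of rules such that the classes $\A$ of $\mathsf a$ and $\R$ of $\mathsf r$ are disjoint and recursively enumerable, and no decidable set contains $\A$ and avoids $\R$.
\end{lem}

\begin{proof}
By Kleene~\cite{Kl}, there are disjoint recursively enumerable sets $K_a,K_r$ of nonempty binary strings that no decidable set separates. Take a deterministic Turing machine with a one-way infinite tape and tape alphabet $\Gamma\ni\Box$ that moves left or right at every step and behaves as follows. On an input in $K_a$ (resp.\ $K_r$), it eventually erases the tape and halts on the first cell in state $q_a$ (resp.\ $q_r$).

The alphabet $\Delta$ consists of $\Gamma$, the \emph{head letters} $t=(q,c)$ with $q$ a state and $c\in\Gamma$, and new letters $\hat t$ and $c^t$, $c\in\Gamma$, for each head letter $t$ with a non-halting state. If in situation $t$ the machine writes $d$, enters $q'$ and moves right, then for each $c\in\Gamma$ we take the four rules in the chain
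$$
t\,c\ \to\ \hat t\,c\ \to\ \hat t\,c^t\ \to\ d\,c^t\ \to\ d\,(q',c).
$$
For a move to the left we take the mirror images. Put $\mathsf a=(q_a,\Box)$ and $\mathsf r=(q_r,\Box)$.

Every class is recursively enumerable. The initial configuration on an input in $K_a$ lies in $\A$: append enough blanks, follow the computation, and remove the blanks. Likewise, the initial configuration on an input in $K_r$ lies in $\R$. So no decidable set separates $\A$ from $\R$.

It remains to prove $\mathsf a\not\sim\mathsf r$. Call an infinite word \emph{proper} if it equals $\alpha z\beta\,\Box^\infty$, where $\alpha,\beta\in\Gamma^*$ and $z$ is a head letter or one of the three middle words of a chain. If $z$ is a head letter, only end words of chains can occur in the word. If $z$ is a middle word, then $z$ is the only occurrence of a word from any chain. Hence an arrow applied in either direction keeps a word proper, and at most one arrow applies to a proper word in the forward direction. None applies forward to $\mathsf a\Box^\infty$ or $\mathsf r\Box^\infty$. It follows that the property
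$$
\text{``$u\Box^\infty$ is proper and its forward orbit reaches $\mathsf a\Box^\infty$''}
$$
is preserved by $\sim$. It holds for $u=\mathsf a$ and fails for $u=\mathsf r$.
\end{proof}

Let $\Lambda=\Delta\cup\{\#\}$ and $\Omega=\Lambda\times\{0,1\}$. We write elements of $\Omega$ as $\omega=(a,\sigma)$, and call $a$ the \emph{letter} and $\sigma$ the \emph{guard bit}. A \emph{segment} is a word over $\Omega$ whose letters spell
$$
u\,\#\,c,\qquad u\in\Delta^*,\quad c\in\Lambda.
$$
We call $u$ its \emph{content}. A site of a segment is \emph{free} if its guard bit is $1$ and it is either the first site or follows a site with guard bit $0$. Two adjacent sites of a segment are never both free.

A \emph{tagged segment} is a segment together with a bit $h$, which must be $1$ if the content is the one-letter word $\mathsf a$ and $0$ if it is $\mathsf r$. In a concatenation of tagged segments, describe site $n$ by $z_n=(a_n,\sigma_n,e_n,h_n)$. Here $h_n$ is the tag of the segment containing $n$, and $e_n\in\{0,1\}$ indicates whether $n$ is its last site. Then:
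\begin{enumerate}
\item[(i)] $e_{n+1}=1$ if and only if $e_n=0$ and $a_n=\#$;
\item[(ii)] $h_{n+1}=h_n$ if $e_n=0$;
\item[(iii)] if $e_{n-1}=1$ and $a_{n+1}=\#$, then $a_n=\mathsf a$ implies $h_n=1$, and $a_n=\mathsf r$ implies $h_n=0$.
\end{enumerate}

\begin{construction}\label{con} (The channel)

\textbf{Inputs.} An input letter is $x_n=(z_{n-1},z_n,z_{n+1},b_n)$, where the triple occurs in some concatenation of tagged segments and $b_n\in\mathbb Z_{10}$. A pair of input letters is allowed if their triples overlap consistently.

\textbf{Views.} We define a finite family of maps $g_j:\X\to\Omega$. If $h_n=0$, every view returns $\omega_n=(a_n,\sigma_n)$. If $h_n=1$, a view returns $\omega_n$ with the following change, and unchanged if the stated condition fails.
\begin{enumerate}
\item[(V0)] The view $g_0$ makes no change.
\item[(V1)] One view flips $\sigma_n$.
\item[(V2)] There is one view for each rule. For a rule $\{cd,cd'\}$, it applies the transposition $(d\ d')$ to $a_n$ if $n$ is free, $e_{n-1}=0$ and $a_{n-1}=c$. For a rule $\{dc,d'c\}$, it does so if $n$ is free, $e_n=0$ and $a_{n+1}=c$.
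\item[(V3)] One view applies the transposition $(\Box\ \#)$ to $a_n$ if $n$ is free, $e_n=0$ and $a_{n+1}=\#$.
\item[(V4)] One view applies a fixed cycle through all of $\Lambda$ to $a_n$ if $n$ is free and $e_n=1$.
\end{enumerate}

\textbf{Outputs.} Fix a rational $\eta\in(0,1)$. On input $x_n$, the output is a triple $(J_n,\omega_n',b_n')$, generated with independent randomness as follows. The view $J_n$ is uniformly random. The symbol $\omega_n'$ is $g_{J_n}(x_n)$, replaced with probability $\eta$ by a uniformly random element of $\Omega$. Finally, $b_n'=b_n+N_n$, where $N_n\in\mathbb Z_{10}$ has law $\nu_{h_n}$ and
$$
\nu_0=\tfrac1{32}(8,4,4,4,4,4,1,1,1,1),\qquad \nu_1=\tfrac1{16}(4,4,1,1,1,1,1,1,1,1).
$$
\end{construction}

\begin{rem}
Tagged segments can be concatenated freely, and there are segments of lengths $2$ and $3$. So the constraint is irreducible and aperiodic, and (2.$a$) holds. Condition (2.$b$) is clear. Every allowed sequence satisfies (i)--(iii), since these involve at most three consecutive sites.
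\end{rem}

\begin{rem}
The digits $b_n$ matter only in Section~\ref{second}. Both $\nu_0$ and $\nu_1$ have entropy $3\log2$, while the variance of $\log\nu_h(N)$ under $\nu_h$ is $(3+h)(\log2)^2/4$. Let $\rho$ be the distribution on $\Omega$ with one mass $1-\eta+\eta/|\Omega|$ and all other masses $\eta/|\Omega|$, and let $v_\rho$ be the variance of $\log\rho$ under $\rho$. For every input letter $x$ with tag $h$,
\begin{equation}\label{Dv}
D(x)=\log\frac{5|\Omega|}{4}-H(\rho),\qquad v(x)=v_\rho+\frac{3+h}{4}(\log 2)^2 .
\end{equation}
\end{rem}

\subsection{Analysis of the Construction}

A \emph{pattern} is a choice of one view $j_n$ for each site, with $j_n=0$ for all but finitely many $n$. Consider the following property of an input $X$:
\begin{equation}\label{uniform}
\text{for every pattern, the sequence $\big(g_{j_n}(X_n)\big)_n$ is i.i.d.\ uniform on $\Omega$.}
\end{equation}
The noise acting on $\Omega$ has an invertible transition matrix that preserves the uniform distribution, and so do its tensor powers. Conditioning on the views $J_n$ therefore shows that an input with i.i.d.\ uniform output satisfies (\ref{uniform}). Conversely, suppose that (\ref{uniform}) holds and that the $b_n$ are i.i.d.\ uniform and independent of $(z_n)$. Then the output is i.i.d.\ uniform.

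By (i), if the letters are i.i.d.\ uniform, then almost surely $e_n=1$ exactly when the run of $\#$'s ending at site $n-1$ has odd length. So the letters determine the division into segments. Define an input $X^*$ by taking $(\omega_n)$ and $(b_n)$ independent and i.i.d.\ uniform, and giving a segment the tag $1$ exactly when its content lies in $\A$. This respects (iii), because $\mathsf r\notin\A$. As a factor of an i.i.d.\ process, $X^*$ is stationary and ergodic.

\begin{lem}\label{exist}
The input $X^*$ satisfies (\ref{uniform}). Hence the channel is saturated, $X^*$ is optimal, and
$$
C=\log\frac{5|\Omega|}{4}-H(\rho).
$$
\end{lem}

\begin{proof}
We first consider a one-sided i.i.d.\ uniform sequence $\omega_1,\omega_2,\dots$, divided into segments starting from site $1$ and tagged as in $X^*$. The views at the sites of a segment depend only on that segment.

\textbf{Step 1: One view in the first segment.} Let $\tau_{n,j}$ be the map on sequences that replaces $\omega_n$ by its view $j$ if $n$ lies in the first segment, and does nothing otherwise. It preserves the tag of the first segment. Indeed, (V0), (V1) and (V4) leave the content unchanged, (V2) applies a rule to it, and (V3) exchanges two contents of the form $u$ and $u\Box$.

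The map $\tau_{n,j}$ also preserves the uniform product measure. To see this, fix all coordinates other than $n$. They determine whether $n$ lies in the first segment. If it does, they determine a permutation $\theta$ of $\Omega$ such that $\tau_{n,j}$ acts as $\theta$ on those values of $\omega_n$ that give tag $1$, and as the identity on the others. Since the tag is preserved, the first set of values is invariant under $\theta$. So $\tau_{n,j}$ permutes the values of the $n$-th coordinate.

\textbf{Step 2: All views in the first segment.} Fix a pattern with $j_n=0$ for $n>N$, and let
$$
\Psi=\tau_{1,j_1}\circ\tau_{2,j_2}\circ\dots\circ\tau_{N,j_N},
$$
so that the sites are treated from right to left. By Step 1, $\Psi$ preserves the uniform measure. We claim that $\Psi$ replaces every symbol of the original first segment by its view, computed from the original sequence, and changes nothing else.

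We use downward induction on $n$. When $\tau_{n,j_n}$ is applied, the coordinates up to $n$ and the tag still have their original values. They determine whether $n$ lies in the first segment and, if it does, the values of $e_{n-1}$ and $e_n$ and whether $n$ is free. The only further information that a view uses is $a_{n+1}$, and only when $n$ is free and $e_n=0$. In that case, site $n+1$ belonged to the original first segment and was not free, so its letter has not been changed. This proves the claim.

\textbf{Step 3: All segments.} We show by induction on $N$ that the viewed sequence is i.i.d.\ uniform. This is trivial for $N\le0$. Let $s$ be the first segment. Given $s$, the rest of the sequence is i.i.d.\ uniform. By induction, so is its viewed version $\xi$ under the shifted pattern. Hence the concatenation $s\xi$ is i.i.d.\ uniform. By Step 2, the whole viewed sequence equals $\Psi(s\xi)$, which is again i.i.d.\ uniform.

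\textbf{Step 4: The stationary process.} By stationarity, it suffices to consider the viewed word of $X^*$ on sites $1,\dots,N$. Let $T$ be the first site $\ge-L$ at which a segment begins. The event $\{T=t\}$ depends only on the symbols before $t$. So, for $t\le1$, Step 3 shows that the viewed word is uniform given $T=t$. Since $P(T>1)\to0$ as $L\to\infty$, it is uniform. The remaining assertions follow from (\ref{sat}) and (\ref{Dv}).
\end{proof}

The next lemma shows that every optimal input agrees with $X^*$ on the tags of $\A$ and $\R$.

\begin{lem}\label{force}
For every optimal input, $(\omega_n)$ is i.i.d.\ uniform. Almost surely, every segment with content in $\A$ has tag $1$, and every segment with content in $\R$ has tag $0$.
\end{lem}

\begin{proof}
By Lemma~\ref{exist} and (\ref{sat}), the input satisfies (\ref{uniform}). The pattern with all views $g_0$ gives the first assertion. Let $E=\{e_0=1\}$ be the event that a segment begins at site $1$. Up to a null set, it is determined by the symbols at negative sites. For $w\in\Omega^k$, put
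$$
f(w)=P\big(h_1=1\mid E,\ \omega_1^k=w\big).
$$

\textbf{Step 1: Each view preserves $f$.} Let $n\le k$ be a site such that there is no $\#$ among the first $n-2$ letters of $w$. Let $j$ be a view, and assume $n<k$ if it is of type (V2) or (V3). Suppose that $E$ occurs and that $\omega_1^k$ agrees with $w$ outside site $n$. Then $h_n=h_1$ by (ii). The view $j$ at site $n$ equals $\omega_n$ if $h_1=0$ and $\theta(\omega_n)$ if $h_1=1$, where $\theta$ is a permutation of $\Omega$ determined by the other symbols of $w$.

Let $w'$ be obtained from $w$ by applying $\theta$ at site $n$. Use the pattern with view $j$ at site $n$ and $g_0$ elsewhere. On $E$, the viewed word on $1,\dots,k$ equals $w'$ in exactly two cases: $\omega_1^k=w'$ and $h_1=0$, or $\omega_1^k=w$ and $h_1=1$. By (\ref{uniform}), the viewed word is uniform given $E$. Hence
$$
|\Omega|^{-k}\big(1-f(w')\big)+|\Omega|^{-k}f(w)=|\Omega|^{-k},
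$$
that is, $f(w')=f(w)$.

\textbf{Step 2: $f$ is constant on classes.} Consider words $w$ whose letters spell $u\#$ or $u\#c$, with $u\in\Delta^*$ and $c\in\Lambda$. Every site of such a word satisfies the first condition of Step 1. By (V1), $f(w)$ does not depend on the guard bits. We may therefore write $f(u\#)$ and $f(u\#c)$, and choose the guard bits so that any given site is free.

By (V4), $f(u\#c)$ does not depend on $c$. Its average over $c$ is $f(u\#)$, so $f(u\#c)=f(u\#)$. By (V3) at site $|u|+1$,
$$
f(u\Box\#)=f(u\#\#)=f(u\#).
$$
By (V2), $f(u\#)=f(u'\#)$ whenever $u$ and $u'$ differ by a rule. Thus $f(u\#)$ depends only on the class of $u$.

By (iii), $f(\mathsf a\#)=1$ and $f(\mathsf r\#)=0$. So $f(u\#)=1$ on $\A$ and $f(u\#)=0$ on $\R$. Stationarity completes the proof.
\end{proof}

\subsection{Uncomputability of the Optimal Inputs}

\begin{thm}\label{main1}
The channel of Construction~\ref{con} has optimal inputs, and they have the following properties.
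\begin{enumerate}
\item[(a)] For each optimal input, the set of words of positive probability is undecidable. No hidden Markov input is optimal, and for every $K$ the supremum of $I(X;Y)$ over hidden Markov inputs with $K$ states is strictly less than $C$. In particular, the Markov capacity of every order is strictly less than $C$.
\item[(b)] There is a Borel set $G\subseteq\X^{\mathbb N}$ that has probability $1$ under every optimal input and probability $0$ under every computable measure. In particular, no optimal input is computable.
\item[(c)] There is no algorithm that, given $n$, outputs a rational distribution on $\X^n$ within total variation distance $1/3$ of the law of $X_1^n$ for some optimal input $X$, even if $X$ may depend on $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Optimal inputs exist by Lemma~\ref{exist}. Say that $u\in\Delta^*$ \emph{occurs at site $n$ with tag $i$} if $e_{n-1}=1$, $a_n\cdots a_{n+|u|}=u\#$ and $h_n=i$. This can be read from $x_n,\dots,x_{n+|u|}$. In each part, we contradict Lemma~\ref{words} by deciding a set that contains $\A$ and avoids $\R$.

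(a) By Lemma~\ref{force}, the set of those $u$ that occur at site $1$ with tag $1$ with positive probability contains $\A$ and avoids $\R$. It would be decidable if the set of words of positive probability were. For a hidden Markov input, the latter set is a regular language, so such an input is not optimal. The hidden Markov inputs with $K$ states form a compact set. By upper semicontinuity, the supremum over this set is attained, and hence is less than $C$.

(b) Let $\beta_u(x)$ be the tag of the first occurrence of $u$ in $x\in\X^{\mathbb N}$, if there is one. Let $G$ be the set of $x$ for which all $\beta_u(x)$ are defined, with $\beta_u(x)=1$ for $u\in\A$ and $\beta_u(x)=0$ for $u\in\R$. A word $u$ occurs whenever the letters spell $\Box\#\Box\,u\#$. So, by Lemma~\ref{force}, $G$ has probability $1$ under every optimal input.

We now use the majority argument of Jockusch and Soare~\cite{JS}. Suppose that $P$ is computable and $P(G)>0$. By L\'evy's zero-one law, there is a cylinder $Z$ with $P(Z)>0$ and $P(G\mid Z)>3/4$. Each event $\{\beta_u=i\}$ is the union of a computable list of cylinders, so $P(\beta_u=i\mid Z)$ can be approximated from below, uniformly in $u$ and $i$. Given $u$, run both approximations until one exceeds $1/3$, and output its index $i$. This procedure halts, because the two probabilities sum to more than $3/4$. If $u\in\A$, then $P(\beta_u=0\mid Z)<1/4$, so the output is $1$. Likewise, if $u\in\R$, the output is $0$. This is the desired contradiction.

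(c) Given $u$, compute $n$ such that a uniformly random word in $\Lambda^n$ contains $\Box\#\Box\,u\#$ with probability greater than $0.9$. Let $G_u\subseteq\X^n$ be the set of words in which $u$ occurs with tag $1$. By Lemma~\ref{force}, every optimal input gives $G_u$ probability greater than $0.9$ if $u\in\A$, and probability $0$ if $u\in\R$. The distribution returned by the algorithm therefore gives $G_u$ probability greater than $1/2$ in the first case, and at most $1/3$ in the second. Comparing with $1/2$ separates $\A$ from $\R$.
\end{proof}

\begin{rem}
Suppose that an algorithm produces inputs $X^{(1)},X^{(2)},\dots$, for instance Markov chains of growing order, whose rates tend to $C$. By compactness and upper semicontinuity, for each $n$ there is a least $k(n)$ such that, for all $k\ge k(n)$, the $n$-block law of $X^{(k)}$ is within total variation distance $1/4$ of that of an optimal input. By part (c), no computable function bounds $k(n)$. So the exponential convergence obtained in~\cite{WHAM} at a fixed order has no general counterpart for the inputs as the order grows.
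\end{rem}

\begin{rem}
Our channel has more than one optimal input. In the proof of Lemma~\ref{exist}, the set $\A$ can be replaced by any union of classes that contains $\A$ and avoids $\R$. The randomness of the channel is also essential, since noiseless channels have hidden Markov optimal inputs~\cite{MPW}.
\end{rem}

\section{The Second Result: Dispersion}\label{second}

For a saturated channel satisfying (2.$a$) and (2.$b$), define
$$
V=\inf\{\E\,v(X_1): X \text{ is optimal}\}.
$$
We first show that $V$ is the dispersion. The argument follows the memoryless case~\cite{St,Ha,PPV}, with the following lemma to handle the constraint.

\begin{lem}\label{light}
For a saturated channel and $\delta>0$, there is a $k$ with the following property. Every distribution $P$ on allowed words of length $k$ with $\frac1k\sum_{i=1}^k\E_P\,v(X_i)\le V-\delta$ satisfies $I(X_1^k;Y_1^k)\le kC-1$.
\end{lem}

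\begin{proof}
Otherwise, for every $k$ there is such a distribution $P_k$ with
$$
kC-I(X_1^k;Y_1^k)=\sum_{i=1}^k\big(C-\E D(X_i)\big)+D(P_kW^k\,\|\,U^k)<1 .
$$
Both terms in the middle are non-negative. For $\ell\le k$, average the laws of the $k-\ell+1$ windows of length $\ell$ under $P_k$. Along a subsequence, these averages converge for every $\ell$ to the block laws of an input $X$. This input has $\E D(X_1)=C$ and $\E\,v(X_1)\le V-\delta$.

Divergence from a product measure is superadditive over disjoint windows, and the windows fall into $\ell$ families of disjoint ones. By convexity, the averaged output law on $\Y^\ell$ thus has divergence at most $\ell/(k-\ell+1)$ from $U^\ell$. So $X$ has i.i.d.\ uniform output and is optimal, contrary to the definition of $V$.
\end{proof}

\begin{thm}\label{normal}
Suppose that the channel is saturated, that $V>0$, and that $V$ is attained by an ergodic optimal input. Then, for $0<\varepsilon<1/2$,
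$$
\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).
$$
\end{thm}

\begin{proof}
\textbf{Step 1: Achievability.} Let $X$ be the ergodic optimal input in the statement. Its output is uniform, so its information density is $S_n=\sum_{i=1}^n\log\big(|\Y|\,W(Y_i|X_i)\big)$. Shannon's random coding bound (see~\cite{PPV}) gives a code of size $M$, with codewords in the support of $X_1^n$, whose average error probability is at most
$$
P\big(S_n\le\log M+n^{1/4}\big)+e^{-n^{1/4}}.
$$
Given $X$, the terms of $S_n$ are independent and uniformly bounded, with mean $C$ and variances $v(X_i)$. By the ergodic theorem, these variances average to $V$ almost surely. Hence $(S_n-nC)/\sqrt{nV}$ is asymptotically standard normal. For $M=\lceil e^{nC+a\sqrt n}\rceil$, the bound tends to $\Phi(a/\sqrt V)$, which is less than $\varepsilon$ when $a<\sqrt V\,\Phi^{-1}(\varepsilon)$.

\textbf{Step 2: Converse.} Fix $0<\delta<V/2$, and let $k$ be as in Lemma~\ref{light}. Call an allowed word $x\in\X^n$ \emph{heavy} if $\sum_iv(x_i)\ge n(V-2\delta)$, and \emph{light} otherwise. For heavy $x$, let $Q_x=U^n$. For light $x$, let $P$ be the empirical distribution of its first $\lfloor n/k\rfloor$ disjoint blocks of length $k$. Let $Q_x$ be the product of $PW^k$ on these blocks and $U$ on the remaining sites. The number $L_n$ of distinct measures $Q_x$ is polynomial in $n$.

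Write $S_x=\log\big(W^n(Y|x)/Q_x(Y)\big)$, where $Y\sim W^n(\cdot|x)$. For a code with codewords $x^{(1)},\dots,x^{(M)}$, the probability of correct decoding is at most
\begin{equation}\label{conv}
\frac1M\sum_{m=1}^M P\big(S_{x^{(m)}}>\log M-n^{1/4}\big)+L_ne^{-n^{1/4}}.
\end{equation}
This is the argument of~\cite{VH}: outside the displayed events we have $W^n(y|x)/M\le e^{-n^{1/4}}Q_x(y)$, and the decoding sets are disjoint.

Suppose that $\log M\ge nC+a\sqrt n$ with $a<0$. Since $W$ is positive, each $S_x$ is a sum of independent terms that are bounded uniformly in $x$ and $n$. If $x$ is light and $n$ is large, then Lemma~\ref{light} applies to $P$ and gives $\E S_x\le nC-\lfloor n/k\rfloor$. By Chebyshev's inequality, the corresponding probability in (\ref{conv}) tends to $0$ uniformly. If $x$ is heavy, then $\E S_x\le nC$ and $\operatorname{Var}S_x\ge n(V-2\delta)$. By the Berry-Esseen theorem, the corresponding probability is at most $1-\Phi(a/\sqrt{V-2\delta})+o(1)$, again uniformly.

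The error probability is therefore at least $\Phi(a/\sqrt{V-2\delta})-o(1)$. For large $n$, this exceeds $\varepsilon$ if $\sqrt{V-2\delta}\,\Phi^{-1}(\varepsilon)<a<0$. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Uncomputability of the Dispersion}

\begin{thm}\label{main2}
For the channel of Construction~\ref{con} and $0<\varepsilon<1/2$,
$$
\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),
$$
where
$$
V=v_\rho+\frac{3+p}{4}(\log2)^2,\qquad p=\frac1{|\Lambda|+1}\sum_{u\in\A}\frac{|u|+2}{|\Lambda|^{|u|+1}}.
$$
The number $V$ is not computable. Moreover, if $\varepsilon$ is rational, there is no computable $r:\mathbb N\to\mathbb N$ with $r(n)=o(\sqrt n)$ such that, for all large $n$,
\begin{equation}\label{rem}
\big|\log M^*(n,\varepsilon)-nC-\sqrt{nV}\,\Phi^{-1}(\varepsilon)\big|\le r(n).
\end{equation}
\end{thm}

\begin{proof}
When the letters are i.i.d.\ uniform, a segment begins at a given site with probability $1/(|\Lambda|+1)$. It then has content $u$, and length $|u|+2$, with probability $|\Lambda|^{-|u|-1}$. So $p$ is the probability that site $1$ lies in a segment with content in $\A$. By Lemma~\ref{force}, every optimal input has $P(h_1=1)\ge p$, and the ergodic input $X^*$ attains equality. The expansion and the formula for $V$ now follow from (\ref{Dv}) and Theorem~\ref{normal}.

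Suppose that $V$ is computable. Then so is $p$, since $v_\rho$ is computable. We use the standard argument for halting probabilities. Given $u$, enumerate $\A$ until the partial sum of the series for $p$ is certified to differ from $p$ by less than the term that $u$ would contribute. Then $u\in\A$ if and only if $u$ has already been enumerated. So $\A$ is decidable, contrary to Lemma~\ref{words}.

Finally, suppose that (\ref{rem}) holds for all $n\ge n_0$. Given a rational $\delta>0$, search for an $n\ge n_0$ with $r(n)<\delta\sqrt n$, and compute $M^*(n,\varepsilon)$. Since $C$ is computable, this determines $\sqrt V\,\Phi^{-1}(\varepsilon)$ to within $\delta$. The number $\Phi^{-1}(\varepsilon)$ is computable and nonzero, so $V$ would be computable.
\end{proof}

\subsection{A channel with memory and no input constraint}\label{unconstrained}

We finish by moving the constraint into the channel. A finite-state channel with unconstrained input is given by $p(s_n|x_n,s_{n-1})$ and $p(y_n|x_n,s_{n-1})$, with $S_n$ and $Y_n$ conditionally independent given $(X_n,S_{n-1})$. If all these probabilities are positive, the channel is indecomposable and lies in the class considered in~\cite{WHAM}.

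\begin{thm}
There is a finite-state channel with unconstrained input and positive rational transition probabilities for which Theorems~\ref{main1} and~\ref{main2} hold for every initial state, with the same $C$ and $V$.
\end{thm}

\begin{proof}
Let $W$ be the channel of Construction~\ref{con}. Put $W'(y|x',x)=W(y|x)$ if the pair $(x',x)$ is allowed, and $W'(y|x',x)=U(y)$ otherwise. Regard $W'$ as a memoryless channel on $\X^2$, under the constraint that consecutive pairs overlap. It satisfies (2.$a$) and (2.$b$), and its inputs correspond to all stationary processes on $\X$.

The function $D$ equals $C>0$ on allowed pairs and $0$ on forbidden ones. By (\ref{sat}), $W'$ is saturated, with the same capacity and the same optimal inputs as $W$, and hence with the same $V$. The proofs of Theorems~\ref{main1} and~\ref{main2} therefore apply to $W'$.

Now take the state alphabet to be $\X$. Let $\overline W(y|x)$ be the average of $W'(y|x',x)$ over $x'\in\X$. For a rational $\kappa\in(0,1)$, define
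\begin{align*}
p(s_n|x_n,s_{n-1})&=(1-\kappa)\mathbf 1\{s_n=x_n\}+\frac{\kappa}{|\X|},\\
p(y_n|x_n,s_{n-1})&=\frac{W'(y_n|s_{n-1},x_n)-\kappa\overline W(y_n|x_n)}{1-\kappa}.
\end{align*}
For small $\kappa$, these are positive probabilities. Given the input, the states are independent and each affects only the next output. Summing over $s_{n-1}$ shows that the outputs are then independent, and that $Y_n$ has law $W'(\cdot|x_{n-1},x_n)$ for $n\ge2$.

So this channel differs from $W'$ only in its first output, and all information rates are the same. For achievability in Theorem~\ref{normal}, the decoder ignores $Y_1$. For the converse, we extend $Q_x$ by $U$ at the first site, which changes $S_x$ by a bounded amount. The numbers $M^*(n,\varepsilon)$ are still computable, so the rest of the proof of Theorem~\ref{main2} is unchanged.
\end{proof}

\end{document}
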